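\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Short Proofs of Alphabet-Dependent Bounds for Locally Recoverable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a locally recoverable (LRC) code, every symbol can be computed from a few others. Agarwal, Barg, Hu, Mazumdar, and Tamo bounded the size of such codes through log-convex bounds on the local codes. They also bounded the asymptotic rate of binary linear LRC codes by combining shortening with two results on coset graphs. We give short, self-contained proofs of both theorems, each in a somewhat stronger form. The first needs one induction on the length. For the second, one application of the triangle inequality replaces the coset-counting arguments of Iceland and Samorodnitsky and of Shangguan and Yang. The only other tools are Parseval's identity and the Cauchy--Schwarz and Chebyshev inequalities.
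\end{abstract}

\section{Introduction}

This note concerns upper bounds for codes in which an erased symbol can be restored from a small number of other symbols. A $q$-ary code of length $n$ is a nonempty set $\cC\subseteq Q^n$ with $|Q|=q$, and its dimension is $k=\log_q|\cC|$. It has distance at least $d$ if any two distinct codewords differ in at least $d$ coordinates; a one-word code satisfies this for every $d$. We write $[n]=\{1,\dots,n\}$, and $\cC_I$ denotes the projection of $\cC$ on $I\subseteq[n]$.

\begin{definition}[\cite{Gop}]\label{def:r}
A code has \emph{locality $r$} if each $i\in[n]$ belongs to a set $\cR_i\subseteq[n]$ of size at most $r+1$ such that the symbol $c_i$ of a codeword $c$ is determined by the symbols $c_j$, $j\in\cR_i\setminus\{i\}$.
\end{definition}

\begin{definition}[\cite{PKLK}]\label{def:rho}
Let $r\ge1$, $\rho\ge2$, and $N=r+\rho-1$. A code $\cC$ has \emph{$(\rho,r)$ locality} if each $i\in[n]$ belongs to a set $\cR_i\subseteq[n]$ of size at most $N$ such that $\cC_{\cR_i}$ has distance at least $\rho$.
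\end{definition}

The sets $\cR_i$ are called repair groups, and they are allowed to overlap.

Cadambe and Mazumdar \cite{CM} used shortening to obtain a bound on LRC codes that depends on the alphabet. Agarwal, Barg, Hu, Mazumdar, and Tamo \cite{ABHMT} then proved two principal theorems that apply to arbitrary repair groups. The first \cite[Thm.~1]{ABHMT} turns any log-convex bound on ordinary codes into a bound on codes with $(\rho,r)$ locality. The second \cite[Thm.~11]{ABHMT} bounds the asymptotic rate of binary linear codes with locality $r$. Further bounds for linear LRC codes appear in \cite{GFWH,Roth}.

The second theorem is the harder one, and its proof has three ingredients. Friedman and Tillich \cite{FT} showed that the size of a linear code is controlled by the size of a ball in the coset graph of its dual (see also \cite{NS}). Iceland and Samorodnitsky \cite{IS} showed that low-weight parity checks make this ball exponentially smaller than a Hamming ball, by partitioning the coordinates into layers and applying a large deviation estimate in a suitable layer. The third ingredient is shortening.

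The simplest route known to us replaces \cite{IS} by the recent work of Shangguan and Yang \cite{SY}. They obtain a better estimate by adding the checks one at a time, describing the cosets after each step, and bounding the growth of a generating function. They quote the theorem of \cite{FT} without proof.

Our main observation is that the cosets need not be analyzed at all. If $m$ independent checks have weight at most $w$, then adding $j$ of them to a vector raises its weight by at most $jw$. Under a Bernoulli measure, every coset is therefore heavier than each of its members by a factor exponential in $m$, so there is room for only a few cosets of small weight. This gives the general estimate of \cite{SY} in one line. The same measure gives a short proof of the result needed from \cite{FT}. That part is a classical rendering of the pure-state channel argument of Alrabiah and Guruswami \cite{AG}, and we claim no novelty for its underlying idea. No external coding bound is used in our proofs.

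Section~\ref{sec:conv} proves the first theorem. Section~\ref{sec:asym} proves the second and also recovers the asymptotic bound of \cite{ABHMT} for disjoint repair groups. The two sections are independent. We do not treat the linear programming bounds of \cite{ABHMT}.

\section{The Log-Convex Bound on LRC Codes}\label{sec:conv}

Fix $q$ and $\rho$. Let $B(l)$ be an upper bound on the size of $q$-ary codes of length $l$ and distance at least $\rho$. Assume that $B(0)=1$ and that $B$ is log-convex, so that $B(l)^2\le B(l-1)B(l+1)$.

\begin{theorem}\label{thm:conv}
A $q$-ary code with $(\rho,r)$ locality, length $n$, dimension $k>0$, and minimum distance $d$ satisfies
\begin{equation}\label{eq:conv}
k\le\frac{n-d+\rho}{N}\,\log_qB(N)\le\Big(\Big\lceil\frac{n-d+1}{N}\Big\rceil+1\Big)\log_qB(N).
\end{equation}
\end{theorem}

The last expression is the bound of \cite[Thm.~1]{ABHMT}.

\begin{IEEEproof}
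The second inequality holds because $\rho\le N$. Put $b=B(N)^{1/N}$. Since $\log B$ is convex and vanishes at $0$, we have $B(l)\le b^l$ for $0\le l\le N$. Also $d\ge\rho$, because two codewords that differ at $i$ differ in at least $\rho$ coordinates of $\cR_i$.

Keeping $d$ fixed, we show by induction on $l\ge0$ that every code $\cC$ with $(\rho,r)$ locality, length $d-\rho+l$, and distance at least $d$ has at most $b^l$ words.

If $l\le N$, delete any $d-\rho$ coordinates. The result has the same size, length $l$, and distance at least $\rho$, so $|\cC|\le B(l)\le b^l$.

If $l>N$, take a repair group $\cR$. The codewords take at most $B(|\cR|)\le b^{|\cR|}$ values on $\cR$. Those with a given value form, after $\cR$ is deleted, a code of distance at least $d$. This code has $(\rho,r)$ locality with repair groups $\cR_i\setminus\cR$, since its words agreed on the deleted coordinates. By induction it has at most $b^{l-|\cR|}$ words. Hence $|\cC|\le b^l$.
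\end{IEEEproof}

\begin{remark}
The proof in \cite{ABHMT} also exposes one repair group at a time. It records the sizes of the resulting pieces and then merges them by an exchange argument. Replacing $B(l)$ by $b^l$ at the outset removes both steps.
\end{remark}

\section{The Asymptotic Bound on Binary Linear LRC Codes}\label{sec:asym}

From now on codes are binary and linear, locality is meant in the sense of Definition~\ref{def:r}, and $w=r+1$. Logarithms are to base $2$, $h$ is the binary entropy function, and $\wt$ is the Hamming weight. Let
\[
R^{(\mathrm{lin})}(r,\delta)=\limsup_{n\to\infty}\frac1n\log M^{(\mathrm{lin})}(n,r,\delta n),
\]
where $M^{(\mathrm{lin})}(n,r,d)$ is the largest size of a linear code of length $n$, locality $r$, and distance at least $d$.

The function $\tau(x)=\frac12-\sqrt{x(1-x)}$ is a decreasing involution of $[0,\frac12]$. We extend it by $\tau(x)=0$ for $x>\frac12$. Writing $\tau=\tau(\delta)$, define
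\begin{align*}
R_0(r,\delta)&=h(\tau)-\frac{\log e}{8w^2}\Big(\frac{\tau^w}{2}\Big)^{w+1},\\
R_1(r,\delta)&=h(\tau)-\frac1w\log\Big(1+\Big(\frac{\tau}{1-\tau}\Big)^w\Big).
\end{align*}
Since $\log(1+z)\ge z$ on $[0,1]$, the term subtracted in $R_1$ is at least $\tau^w/w$, while the term subtracted in $R_0$ is at most $\tau^w/w$. Thus $R_1\le R_0$.

\begin{theorem}[Linear LRC codes]\label{thm:main}
For all $r\ge1$, $0\le\delta\le\frac12$, and $0\le\sigma<1/w$,
\begin{equation}\label{eq:main}
R^{(\mathrm{lin})}(r,\delta)\le\sigma r+(1-\sigma w)\,R_1\Big(r,\frac{\delta}{1-\sigma w}\Big).
\end{equation}
\end{theorem}

Replacing $R_1$ by $R_0$ and minimizing over $\sigma$ gives \cite[Thm.~11]{ABHMT}. The function $R_1$ is the bound found in \cite{SY} for LDPC codes.

In the next two subsections, $\cC$ has length $n$, dimension $k$, and distance at least $d>0$. Let $G$ be a $k\times n$ generator matrix of $\cC$, so that $\cC^\bot=\{x:Gx=0\}$. Fix $p\in(0,\frac12)$ such that
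\[
\gamma:=1-\frac{\tau(p)\,n}{d}>0,
\]
and put $\lambda=p/(1-p)<1$. Let $X\in\F_2^n$ have independent Bernoulli($p$) coordinates. The distributions of $X$ and of its syndrome $GX\in\F_2^k$ are
\[
\pi(x)=(1-p)^n\lambda^{\wt(x)},\qquad P(y)=\sum_{x:\,Gx=y}\pi(x).
\]
We estimate from both sides the size of the set
\[
S=\{Gx:\ \wt(x)\le t\},\qquad t=pn+\sqrt{n/\gamma}.
\]

\subsection{Distance Makes $S$ Large}

\begin{lemma}\label{lem:large}
$|S|\ge\gamma2^k/4$.
\end{lemma}

\begin{IEEEproof}
Let $f=\sqrt P$ and $\hat f(u)=2^{-k/2}\sum_y(-1)^{u\cdot y}f(y)$ for $u\in\F_2^k$. Let $e_i$ be the $i$th unit vector. The Cauchy--Schwarz inequality, applied on each set $\{x:Gx=y\}$, gives
\[
\sum_yf(y)f(y+Ge_i)\ge\sum_x\sqrt{\pi(x)\pi(x+e_i)}=2\sqrt{p(1-p)}=1-2\tau(p).
\]
By Parseval's identity the left-hand side equals $\sum_u(-1)^{(uG)_i}\hat f(u)^2$, and $\sum_u\hat f(u)^2=1$. Summing over $i$ and using $\wt(uG)\ge d$ for $u\ne0$, we obtain
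\[
n-2\tau(p)n\le\sum_u\big(n-2\wt(uG)\big)\hat f(u)^2\le n-2d\big(1-\hat f(0)^2\big).
\]
Thus $\hat f(0)^2\ge\gamma$. By Chebyshev's inequality, $\Pr[GX\notin S]\le\Pr[\wt(X)>t]\le\gamma/4$. Applying Cauchy--Schwarz on $S$ and on its complement, we get
\[
\sqrt{\gamma2^k}\le2^{k/2}\hat f(0)=\sum_{y\in S}\sqrt{P(y)}+\sum_{y\notin S}\sqrt{P(y)}\le\sqrt{|S|}+\tfrac12\sqrt{\gamma2^k}.
\]
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:large} is a form of the covering bound of \cite{FT,NS}. The vector $\sqrt\pi$ is the state used in \cite{AG}. Our two uses of Cauchy--Schwarz take the place of the optimality of a quantum measurement and of the strong converse used there.

Some step of this kind cannot be avoided. Any linear code acquires locality $r$ after $\lceil n/w\rceil$ parity checks are imposed. Hence, as $r\to\infty$, the bound of \cite{ABHMT} implies the first bound of McEliece et al.\ \cite{MRRW} for linear codes.
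\end{remark}

\subsection{Locality Makes $S$ Small}

Suppose now that $\cC$ has locality $r$. Comparison with the zero codeword shows that the functional $c\mapsto c_i$ on $\cC$ vanishes whenever the functionals $c\mapsto c_j$, $j\in\cR_i\setminus\{i\}$, all vanish. It is therefore a linear combination of them (cf.\ \cite[Lemma~10]{ABHMT}). In other words, some $v\in\cC^\bot$ satisfies $i\in\supp(v)\subseteq\cR_i$.

Choose a maximal linearly independent subset $v_1,\dots,v_m$ of these checks. It spans the others, so its supports still cover $[n]$. Consequently
\begin{equation}\label{eq:checks}
v_1,\dots,v_m\in\cC^\bot\text{ are independent},\qquad\wt(v_j)\le w,\qquad m\ge n/w.
\end{equation}

\begin{proposition}\label{prop:finite}
If $\cC$ has locality $r$, then
\begin{equation}\label{eq:finite}
k\le n\Big(h(p)-\frac1w\log(1+\lambda^w)\Big)+\sqrt{\frac n\gamma}\,\log\frac1\lambda+\log\frac4\gamma.
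\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $y=Gx$ with $\wt(x)\le t$. The vectors $x+\sum_{j\in J}v_j$, $J\subseteq[m]$, are distinct and all have syndrome $y$. By the triangle inequality, the one indexed by $J$ has weight at most $t+w|J|$. Hence
\begin{equation}\label{eq:key}
P(y)\ge(1-p)^n\sum_{J\subseteq[m]}\lambda^{t+w|J|}\ge(1-p)^n\lambda^t(1+\lambda^w)^{n/w}.
\end{equation}
Sum over $y\in S$, and use Lemma~\ref{lem:large} and the identity $(1-p)^n\lambda^{pn}=2^{-nh(p)}$. This gives
\[
1\ge\frac{\gamma2^k}{4}\,2^{-nh(p)}\,\lambda^{\sqrt{n/\gamma}}\,(1+\lambda^w)^{n/w},
\]
which is \eqref{eq:finite}.
\end{IEEEproof}

\begin{remark}
The same step proves the general case of the main theorem of \cite{SY}. Let $D\subseteq\F_2^n$ be a linear code, and let $\wt(A)$ be the least weight in a coset $A$ of $D$. Every vector is uniquely a chosen coset leader plus a word of $D$, so for $0<\lambda\le1$
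\[
\Big(\sum_{A\in\F_2^n/D}\lambda^{\wt(A)}\Big)\Big(\sum_{v\in D}\lambda^{\wt(v)}\Big)\le(1+\lambda)^n.
\]
If $D$ contains $n/w$ or more independent words of weight at most $w$, the second factor is at least $(1+\lambda^w)^{n/w}$. This does not recover the sharper estimates given in \cite{SY} for $w=3,4$.
\end{remark}

\subsection{Shortening}

It remains to apply Proposition~\ref{prop:finite} to a shortened code. This step is due to \cite{CM}. That the shortened code keeps its locality was noted in \cite{ABHMT}, and an analogous argument for LDPC codes appears in \cite{BL}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\cC$ have length $n$, dimension $k$, locality $r$, and distance at least $\delta n$. By \eqref{eq:checks}, $k\le n-m\le nr/w$. This settles the case $\delta=0$, where the right-hand side of \eqref{eq:main} equals $r/w$.

Let $\delta>0$ and put $s=\lfloor\sigma n\rfloor\le m$. Choose a set $I\subseteq[n]$ of size $sw$ containing the supports of $v_1,\dots,v_s$. The projection $\cC_I$ satisfies $s$ independent checks, so $\dim\cC_I\le sr$. Take the codewords that vanish on $I$ and delete these coordinates. The resulting code has length $n'=n-sw$, dimension at least $k-sr$, distance at least $\delta n$, and locality $r$ with repair groups $\cR_i\setminus I$.

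Put $\delta'=\delta/(1-\sigma w)$ and fix $p\in(\tau(\delta'),\frac12)$, so that $\tau(p)<\delta'$. For the shortened code, $\gamma=1-\tau(p)n'/(\delta n)$ tends to $1-\tau(p)/\delta'>0$ as $n\to\infty$. Proposition~\ref{prop:finite} therefore gives
\[
k\le sr+n'\Big(h(p)-\frac1w\log(1+\lambda^w)\Big)+O(\sqrt n),
\]
where the implied constant does not depend on $\cC$. Divide by $n$, let $n\to\infty$, and then let $p$ decrease to $\tau(\delta')$.
\end{IEEEproof}

\subsection{Disjoint Repair Groups}

Lemma~\ref{lem:large} also yields the asymptotic bound for disjoint repair groups. Let
\[
\Phi(z)=\frac12\sum_{i=0}^w\binom wi z^{\min(i,\,w-i)}.
\]

\begin{corollary}
Let $0<\delta\le\frac12$. Consider linear codes of growing length $n$ and distance at least $\delta n$ whose duals contain $n/w$ words of weight $w$ with disjoint supports. For every $z\in(0,1]$, their asymptotic rate is at most
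\[
\tau(\delta)\log\frac1z+\frac1w\log\Phi(z).
\]
\end{corollary}

\begin{IEEEproof}
Choose a word of least weight from each complementary pair in $\F_2^w$. The chosen words have weight enumerator $\Phi$. By adding the given checks to $x$, we can make each of its $n/w$ blocks a chosen word without changing $Gx$ or increasing $\wt(x)$. Hence $|S|\le z^{-t}\Phi(z)^{n/w}$. Apply Lemma~\ref{lem:large} with a fixed $p\in(\tau(\delta),\frac12)$, let $n\to\infty$, and then let $p$ decrease to $\tau(\delta)$.
\end{IEEEproof}

Optimizing over $z$ gives the bound of \cite[Sec.~IV-B]{ABHMT}, which is written there in the variable $x=1/z$.

\end{document}
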